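\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\avg}{\operatorname*{avg}}

\begin{document}

\title{Well-posedness for merely bounded data of a class of Keyfitz and Kranzer systems in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Keyfitz and Kranzer systems whose radial equation has an isotropic, uniformly convex flux are well posed for all bounded data that stay away from the origin. No regularity of the data is needed. The result covers the Cauchy problem in any dimension and the initial-boundary value problem in the plane. The main tool is a proof of Bressan's mixing bound for planar flows whose stream function is a difference of convex functions.
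\end{abstract}

\section{Introduction}

We study the system of conservation laws
\begin{equation}\label{e:KK}
\partial_t U+\sum_{i=1}^d\partial_{z_i}\big(F^i(|U|)\,U\big)=0,\qquad U(t,z)\in\R^N,\quad z\in\R^d,
\end{equation}
which goes back to Keyfitz and Kranzer~\cite{KK}. In terms of $\rho=|U|$ and $\theta=U/|U|$ it formally splits into a scalar conservation law and a transport equation:
\begin{gather}
\partial_t\rho+\operatorname{div}\big(\rho F(\rho)\big)=0,\label{e:rho}\\
\partial_t(\rho\theta)+\operatorname{div}\big(\rho F(\rho)\theta\big)=0.\label{e:theta}
\end{gather}
A solution of~\eqref{e:KK} whose modulus is the entropy solution of~\eqref{e:rho} is called a \emph{renormalized entropy solution}.

By Kru\v{z}kov's theorem~\cite{Kr}, equation~\eqref{e:rho} is well posed for all bounded data. For $d=1$ the same is true of the full system, see Panov~\cite{Pan}. For $d=2$, Bressan~\cite{Br} found a Lipschitz function $F$ and bounded data for which the system is ill posed. Ambrosio, Bouchut and De Lellis~\cite{AD,ABD} then proved well-posedness under the assumption that the modulus of the datum has bounded variation. Choudhury, Crippa and Spinolo~\cite{CCS} extended this to initial-boundary value problems, again for moduli in $BV$. See also~\cite{BS} for recent work on viscous approximations of systems of this type.

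The $BV$ assumption makes the velocity $F(\rho)$ a $BV$ field. This is what Ambrosio's theory~\cite{A} and its extension by Bianchini and Bonicatto~\cite{BB} require, and the examples in~\cite{Dep,CDL1} show that the linear theory breaks down just below $BV$. It is therefore natural to ask whether the nonlinearity can take the place of the regularity of the data: is any genuinely multidimensional system of the form~\eqref{e:KK} well posed in $L^\infty$? We show that the answer is yes for the following class.

\begin{definition}\label{d:iso}
Let $I\subset(0,+\infty)$ be a compact interval. A smooth function $F:I\to\R^d$ is \textbf{isotropically convex} if
\begin{equation}\label{e:iso}
\rho F(\rho)=a_0+\rho\,a_1+g(\rho)\,a_2,\qquad\text{with } a_0,a_1,a_2\in\R^d,\quad a_2\ne0,\quad g''>0\ \text{on } I.
\end{equation}
\end{definition}

In other words, $(\rho F)''$ never vanishes and has a fixed direction. Isotropic fluxes were singled out by Hoff~\cite{Hoff} in his study of Ole\u{\i}nik's inequality in several dimensions. Examples in the plane are $F(\rho)=(\rho^{-1},\rho^{-2})$ and $F(\rho)=(\rho^{-1},\rho^p)$ with $p>0$. Under~\eqref{e:iso} the radial equation~\eqref{e:rho} is one-dimensional with parameters, but the system is not. Indeed, with $w=1/\rho$ we have $F=a_1+wa_0+h(w)a_2$, where $h(w)=wg(1/w)$ is an arbitrary smooth function with $h''>0$. If $a_0$ and $a_2$ are independent, the velocity thus ranges over a strictly convex arc. Our main result is the following.

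\begin{theorem}\label{t:cauchy}
Let $d,N\ge1$ and let $F:I\to\R^d$ be isotropically convex. For every measurable $U_0:\R^d\to\R^N$ with $|U_0|\in I$ a.e., the Cauchy problem for~\eqref{e:KK} has a unique global renormalized entropy solution. If a sequence of such data converges in $L^1_{\rm loc}(\R^d)$, then the solutions converge in $L^1_{\rm loc}([0,+\infty)\times\R^d)$.
\end{theorem}

To our knowledge, this is the first $L^\infty$ well-posedness theorem for a Keyfitz and Kranzer system whose velocity is not confined to a line. Its counterpart on bounded planar domains, for arbitrary bounded initial and boundary data with moduli in $I$, is Theorem~\ref{t:ibvp}. We do not treat the vacuum, nor fluxes for which $(\rho F)''$ changes direction. Both theorems follow from a result on~\eqref{e:theta}.

\begin{theorem}\label{t:transport}
Let $d=2$ and let $F$ be isotropically convex, with $a_0$ and $a_2$ linearly independent. Let $\Omega\subset\R^2$ be a smooth bounded open set and $\Lambda=(0,T)\times\Omega$. Let $\rho:\Lambda\to I$ be any entropy solution of~\eqref{e:rho} in $\Lambda$, and let $\Gamma^-\subset\partial\Lambda$ be the inflow boundary of $V=(\rho,\rho F(\rho))$.

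Then for every $\bar\theta\in L^\infty(\Gamma^-)$ there is a unique bounded solution $\theta$ of~\eqref{e:theta} with datum $\bar\theta$, in the sense of Definition~\ref{d:sol}. Moreover, for every continuous $\beta:\R\to\R$, the function $\beta(\theta)$ is the solution with datum $\beta(\bar\theta)$.
\end{theorem}

We now explain where the difficulty lies. In suitable linear coordinates $(t,x,y)$ we have $V=(\rho,g(\rho),1)$, and $\rho$ solves $\partial_t\rho+\partial_xg(\rho)=0$ for each $y$. There is no regularity at all in $y$, but $y$ can serve as the time variable for the transport. By Ole\u{\i}nik's inequality, Ambrosio's theorem then applies in the interior of $\Lambda$.

At distance $\delta$ from $\partial\Lambda$, however, the derivative of the field is of order $1/\delta$. This happens in particular near $t=0$, and it is exactly the non-integrable rate of Depauw's counterexample~\cite{Dep}. For general fields, interior $BV$ regularity does not give uniqueness at an inflow boundary~\cite{CDS}, even if the normal trace is attained strongly~\cite{CDIN}.

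We observe that near a typical boundary point, and in a suitable metric, the constant in front of $1/\delta$ is small. This suggests an argument in the spirit of Nagumo's criterion~\cite{Nag}. Such an argument needs the logarithmic separation of trajectories to be bounded \emph{linearly} by the total variation of the field, as in Bressan's mixing conjecture~\cite{Br2}. Crippa and De Lellis~\cite{CDL2} proved a bound of this kind for $W^{1,p}$ fields with $p>1$, and Cooperman~\cite{Co} proved the conjecture for shear flows. For general $BV$ fields, Huysmans and Said~\cite{HS} obtained a much weaker bound, and Bou-Rabee and Cooperman~\cite{BRC} have recently disproved the conjecture. Our field has a semiconcave stream function, and we show that this is enough.

\begin{theorem}\label{t:mix}
Let $b\in L^\infty((0,1)\times\T^2;\R^2)$ and $k\in L^1(0,1)$. Assume that for a.e.\ $t$ there are convex functions $H_1,H_2$ on $\R^2$ with periodic Hessians such that
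\[
b(t,\cdot)=\nabla^\perp(H_1-H_2),\qquad(\Delta H_1+\Delta H_2)\big([0,1)^2\big)\le k(t).
\]
Let $Y_t$ be the regular Lagrangian flow of $b$ and let $A=(0,1/2)\times\T$. Assume that for every open disc $B$ of radius $\eps$ the set $\{z\notin A:\ Y_1(z)\in B\}$ has positive measure. Then, with an absolute constant $C$,
\[
\log\frac1\eps\le C\Big(1+\int_0^1k(t)\,dt\Big).
\]
\end{theorem}

For a shear, $k$ can be taken comparable to the total variation, so we recover Cooperman's bound. The theorem also covers sums of shears in different directions and all semiconcave stream functions. Logarithms of distances are a standard tool since~\cite{CDL2}, and the search for a geometric substitute for the maximal function was inspired by~\cite{Co}. The new ingredient is Lemma~\ref{l:voronoi}, an inequality for convex functions on Voronoi diagrams.

\subsection*{Paper outline}
We collect known results in \S~\ref{s:prel}. In \S~\ref{s:formu} we define solutions and put the problem in normal form. In \S~\ref{s:vor} we prove the Voronoi inequality and Theorem~\ref{t:mix}. Theorem~\ref{t:transport} is proved in \S~\ref{s:exi} (existence) and \S~\ref{s:uni} (renormalization and uniqueness). We return to the Keyfitz and Kranzer system in \S~\ref{s:KK}.

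\subsection*{Notation}
\begin{itemize}
\item $\Div$: the divergence in all variables, time included.
\item $\Tr B$: the outward normal trace of $B$, see~\eqref{e:trace}.
\item $\HH$: the two-dimensional Hausdorff measure.
\item $B(\xi,r)$: the open Euclidean disc in $\R^2$.
\item $\avg_Ef$: the mean value of $f$ on $E$.
\item $f^+$, $f^-$: the positive and negative parts of $f$.
\item $\Gamma^-$, $\Gamma_1$, $\Gamma_2$, $\delta$, $\Lambda_\eps$: see \S~\ref{s:formu}.
\item $C$: a constant depending only on $g$ and $I$, which may change from line to line.
\end{itemize}

\section{Preliminary results}\label{s:prel}

Let $\Lambda\subset\R^3$ be a bounded Lipschitz open set, and let $B\in L^\infty(\Lambda;\R^3)$ satisfy $\Div B=0$ in $\Lambda$. By~\cite{ACM,CF} there is a unique $\Tr B\in L^\infty(\partial\Lambda)$ such that
\begin{equation}\label{e:trace}
\int_\Lambda B\cdot\nabla\varphi=\int_{\partial\Lambda}\varphi\,\Tr B\,d\HH\qquad\text{for every }\varphi\in C^1(\R^3),
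\end{equation}
and $\|\Tr B\|_{L^\infty}\le\|B\|_{L^\infty}$.

We write points of $\R^3$ as $X=(\xi,y)$, with $\xi\in\R^2$. In the next two theorems $V=(b,1)$, where $b:\Lambda\to\R^2$ is a bounded Borel function.

\begin{theorem}[Ambrosio~\cite{A}]\label{t:ambrosio}
Assume that $\operatorname{div}_\xi b=0$ and that $b$ is locally of class $L^1_yBV_\xi$ in $\Lambda$. If $\theta\in L^\infty(\Lambda)$ and $\Div(\theta V)=0$, then $\Div(\beta(\theta)V)=0$ for every $\beta\in C^1(\R)$.
\end{theorem}

An \emph{integral curve} of $V$ is a Lipschitz curve $\gamma(y)=(\xi_\gamma(y),y)$, defined on an interval $[y^-_\gamma,y^+_\gamma]$ of positive length, such that $\gamma(y)\in\Lambda$ and $\dot\gamma(y)=V(\gamma(y))$ for a.e.\ $y$. We denote its endpoints by $\gamma^-$ and $\gamma^+$. We extend curves by constants and use the topology of uniform convergence.

\begin{theorem}[Smirnov~\cite{Sm}]\label{t:smirnov}
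Let $S\subset\Lambda$ be a Borel set with $\Div(\one_SV)=0$ in $\Lambda$. There is a finite measure $\eta$ on the integral curves of $V$ such that
\begin{equation}\label{e:repr}
\int_Sf\,dX=\int\!\!\int_{y_\gamma^-}^{y_\gamma^+}f(\gamma(y))\,dy\,d\eta(\gamma)\qquad\text{for every Borel }f\ge0,
\end{equation}
and the laws of $\gamma^-$ and $\gamma^+$ under $\eta$ are $(\Tr(\one_SV))^-\HH$ and $(\Tr(\one_SV))^+\HH$ on $\partial\Lambda$.
\end{theorem}

This is Smirnov's decomposition of the field $\one_SV$, extended by zero. Its solenoidal part vanishes: a compactly supported divergence-free measure has zero integral, while the last component of $V$ is positive.

We also need two facts on entropy solutions $u$, with values in $I$, of
\begin{equation}\label{e:1d}
\partial_tu+\partial_xg(u)=0
\end{equation}
in an open subset of the plane $\xi=(t,x)$. First, $u$ has a strong $L^1$ trace on every smooth arc of the boundary (Vasseur~\cite{Vas}). Second, Ole\u{\i}nik's inequality and the finite speed of propagation (see~\cite{Daf}) give
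\begin{equation}\label{e:oleinik}
\partial_xu\le C/\ell\quad\text{in }B(\xi_0,\ell),\qquad\text{if $u$ is a solution in }B(\xi_0,2\ell).
\end{equation}
In particular $u\in BV_{\rm loc}$, with local bounds that do not depend on $u$.

By Vol'pert's chain rule~\cite{AFP}, $Dg(u)=\sigma Du$, where $\sigma$ is the mean of $g'$ between the two one-sided limits of $u$. Hence the stream function $\psi$, defined locally by $\nabla\psi=(-g(u),u)$, satisfies
\begin{equation}\label{e:hess}
D^2\psi=(-\sigma,1)\otimes(-\sigma,1)\ \partial_xu.
\end{equation}

\section{Distributional formulation of the problem}\label{s:formu}

We work under the assumptions of Theorem~\ref{t:transport}. By an entropy solution in $\Lambda$ we mean a weak solution that satisfies Kru\v{z}kov's inequalities for test functions supported in $\Lambda$. Nothing is required on $\partial\Lambda$. Since $\Div V=0$, we can set
\[
\Gamma^-:=\{p\in\partial\Lambda:\ \Tr V(p)<0\}.
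\]
If $\rho$ has initial datum $\rho_0$, then $\Tr V=-\rho_0$ on $\{0\}\times\Omega$, so this face is part of $\Gamma^-$. We use the notion of solution of~\cite{CDS,CCS}, with the initial and lateral data combined.

\begin{definition}\label{d:sol}
A function $\theta\in L^\infty(\Lambda)$ is a solution of~\eqref{e:theta} with datum $\bar\theta\in L^\infty(\Gamma^-)$ if
\begin{itemize}
\item[i.] $\Div(\theta V)=0$ in $\Lambda$;
\item[ii.] $\Tr(\theta V)=\bar\theta\,\Tr V$ on $\Gamma^-$.
\end{itemize}
\end{definition}

This definition is invariant under linear changes of variables. Until the end of \S~\ref{s:uni} we use the coordinates $X=(t,x,y)=(\xi,y)$ associated with the basis $(1,a_1)$, $(0,a_2)$, $(0,a_0)$ of space-time. In these coordinates
\[
V=\Phi(\rho)=(b,1),\qquad\Phi(w):=(w,g(w),1),\qquad b:=(\rho,g(\rho)).
\]
The entropy inequalities contain no derivative in $y$. Hence, for a.e.\ $y$, the function $\rho(\cdot,y)$ is an entropy solution of~\eqref{e:1d} in the corresponding slice of $\Lambda$. By~\eqref{e:oleinik}, Theorem~\ref{t:ambrosio} applies to $V$.

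The boundary of $\Lambda$ is smooth outside two closed curves. Let $\nu$ be the outer unit normal. We split the smooth part of the boundary into
\[
\Gamma_1:=\{\nu\ne\pm e_3\},\qquad\Gamma_2:=\{\nu=\pm e_3\}.
\]
We set $\delta(X):=\operatorname{dist}(X,\partial\Lambda)$ and $\Lambda_\eps:=\Lambda\cap\{\delta<\eps\}$. Near a smooth boundary point, $\delta$ is $C^1$ up to the boundary, where $\nabla\delta=-\nu$. The measures $\eps^{-1}\one_{\Lambda_\eps}dX$ converge weakly to $\HH$ on $\partial\Lambda$.

\begin{lemma}\label{l:layers}
There is a measurable function $\rho_\partial:\Gamma_1\to I$ with the following property. If $\mathcal N$ is closed, $\mathcal N\cap\partial\Lambda\subset\Gamma_1$, and $w$ is a continuous function on $\R^3$, then
\begin{equation}\label{e:strong}
\limsup_{\eps\to0}\frac1\eps\int_{\mathcal N\cap\Lambda_\eps}|\rho-w|\le\int_{\mathcal N\cap\partial\Lambda}|\rho_\partial-w|\,d\HH.
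\end{equation}
Moreover, $\Tr V=\Phi(\rho_\partial)\cdot\nu$ on $\Gamma_1$, $\Tr V=\nu_3$ on $\Gamma_2$, and
\begin{equation}\label{e:normal}
\lim_{\eps\to0}\frac1\eps\int_{\Lambda_\eps}|V\cdot\nabla\delta|=\int_{\partial\Lambda}|\Tr V|\,d\HH.
\end{equation}
\end{lemma}

\begin{proof}
Near a point of $\Gamma_1$, the boundary is a smooth graph in a direction parallel to the $\xi$-plane. Vasseur's theorem in each slice and dominated convergence in $y$ give a strong trace $\rho_\partial$ there.

Push $\eps^{-1}\one_{\Lambda_\eps}dX$ forward by $X\mapsto(X,\rho(X))$. Every weak limit of these measures has the form $\HH(dp)\otimes\sigma_p$, where $\sigma_p$ is a probability measure on $I$ and is the Dirac mass at $\rho_\partial(p)$ for a.e.\ $p\in\Gamma_1$. This gives~\eqref{e:strong}.

The function $(X,w)\mapsto\Phi(w)\cdot\nabla\delta(X)$ is bounded, and it is continuous a.e.\ with respect to the limit measure. On $\Gamma_2$ it equals $-\nu_3$ for every $w$. Testing $\Div V=0$ with $\varphi\min\{\delta/\eps,1\}$ therefore gives the formulas for $\Tr V$, and~\eqref{e:normal} follows.
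\end{proof}

\section{An inequality on Voronoi diagrams and the proof of Theorem~\ref{t:mix}}\label{s:vor}

Let $\Sigma\subset\R^2$ be a locally finite set, whose points we call \emph{sites}. Let $d_\Sigma(\xi)$ be the distance from $\xi$ to $\Sigma$, and let $\pi(\xi)$ be the nearest site, which is unique for a.e.\ $\xi$. For a vector field $b$ we set
\begin{equation}\label{e:W}
W_\Sigma(\xi):=\frac{\big|\big(b(\xi)-b(\pi(\xi))\big)\cdot\big(\xi-\pi(\xi)\big)\big|}{|\xi-\pi(\xi)|^2}.
\end{equation}
If $\xi$ and the sites all move with velocity $b$, then $W_\Sigma$ is the absolute value of the derivative of $\log d_\Sigma$. The point of the next lemma is that its constant does not depend on $\Sigma$.

\begin{lemma}\label{l:voronoi}
Let $H_1,H_2$ be convex on $B(\xi_0,3r)$ and let $b=\nabla^\perp(H_1-H_2)$. Assume that the sites in $B(\xi_0,2r)$ are Lebesgue points of $b$. Then
\[
\int_{B(\xi_0,r)\cap\{d_\Sigma<r\}}W_\Sigma\,d\xi\le4\pi\,(\Delta H_1+\Delta H_2)\big(B(\xi_0,3r)\big).
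\]
\end{lemma}

\begin{proof}
Only the finitely many sites in $B(\xi_0,2r)$ matter, and we discard the others. The mollifications of $b$ converge at these sites and almost everywhere. Also, $W_\Sigma$ is subadditive in $b$. By Fatou's lemma we may thus assume that $b=\nabla^\perp H$, with $H$ smooth and convex near the closure of $B(\xi_0,2r)$. We set $\mu:=\Delta H$ and prove the bound $4\pi\mu(B(\xi_0,2r))$.

{\sc Step 1:} we show that, for $B(o,R)\subset B(\xi_0,2r)$, $|\omega|=1$ and $0\le s\le R$,
\begin{equation}\label{e:tang}
\big|\big(\nabla H(o-s\omega)-\nabla H(o)\big)\cdot\omega^\perp\big|\le\frac{\mu(B(o,R))}{R}.
\end{equation}
After subtracting an affine function, we may assume $\nabla H(o)=0$. Use polar coordinates $(s,\phi)$ centered at $o$. By convexity, $\partial_sH$ is nonnegative and nondecreasing in $s$. Moreover $\partial_\phi^2H+s\,\partial_sH\ge0$, since this is $s^2$ times the second derivative of $H$ in the direction tangent to the circle. The periodic function $\partial_\phi H(s,\cdot)$ vanishes somewhere, so
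\[
|\partial_\phi H(s,\phi)|\le\int_0^{2\pi}(\partial^2_\phi H)^-\,d\phi'\le s\int_0^{2\pi}\partial_sH(R,\phi')\,d\phi'=s\,\frac{\mu(B(o,R))}R .
\]
Dividing by $s$ gives~\eqref{e:tang}.

{\sc Step 2:} we integrate along rays. For a site $p$, let $\mathrm{Vor}(p):=\{\xi:\ |\xi-p|=d_\Sigma(\xi)\}$ be its Voronoi cell, which is closed and convex. For $|\omega|=1$, let $R=R(p,\omega)$ be the supremum of the numbers $s<r$ such that $p+s\omega\in\mathrm{Vor}(p)\cap B(\xi_0,r)$, and $R=0$ if there are none. The disc
\[
B_{p,\omega}:=B(p+R\omega,R)
\]
lies in $B(\xi_0,2r)$ and contains no site. We apply~\eqref{e:tang} in this disc at the points $p$ and $p+s\omega$. This gives $s\,W_\Sigma(p+s\omega)\le2\mu(B_{p,\omega})/R$ for $0<s<R$. In polar coordinates around each site we obtain
\begin{equation}\label{e:rays}
\int_{B(\xi_0,r)\cap\{d_\Sigma<r\}}W_\Sigma\le2\sum_p\int_{S^1}\mu(B_{p,\omega})\,d\omega=2\int_{B(\xi_0,2r)}\sum_p|O_p(\zeta)|\,d\mu(\zeta),
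\end{equation}
where $O_p(\zeta):=\{\omega\in S^1:\ \zeta\in B_{p,\omega}\}$.

{\sc Step 3:} we show that $\sum_p|O_p(\zeta)|\le2\pi$ for every $\zeta$. We may assume that $\zeta$ is not a site. Let $\omega\in O_p(\zeta)$. The center of $B_{p,\omega}$ is closer to $\zeta$ than to $p$. Hence the segment from $p$ to this center, which lies in $\mathrm{Vor}(p)$, crosses the bisector of $p$ and $\zeta$ at a point $m$ with
\[
|m-\zeta|=|m-p|=d_\Sigma(m).
\]
The direction $\omega'$ of $m-\zeta$ is the mirror image of $\omega$ in that bisector. So the set $O'_p$ of these directions has the same length as $O_p(\zeta)$.

As $m$ moves away from $\zeta$ along a ray, the open disc $B(m,|m-\zeta|)$ swallows all the earlier closed discs, except for the point $\zeta$. Thus each ray from $\zeta$ contains at most one point $m$ with $|m-\zeta|=d_\Sigma(m)$. Consequently, if $\omega'\in O'_p\cap O'_q$ with $p\neq q$, then $\omega'$ points to the circumcenter of $\zeta$, $p$ and $q$. The sets $O_p'$ are therefore disjoint up to finitely many directions. This proves the claim, and the lemma follows from~\eqref{e:rays}.
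\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mix}]
The field $b$ is divergence free and belongs to $L^1_tBV$, so its flow exists and preserves measure~\cite{A}. For a.e.\ $z$, the curve $t\mapsto Y_t(z)$ solves the ODE and is at a Lebesgue point of $b(t,\cdot)$ for a.e.\ $t$. Choose a sequence of such points $z_i\notin A$ so that every disc of radius $\eps$ contains some $Y_1(z_i)$.

Let $\Sigma_t$ be the periodic lift of $\{Y_t(z_1),\dots,Y_t(z_j)\}$, and note that $d_{\Sigma_t}<1$. For $\alpha\in(0,1)$ set
\[
E(t):=\int_A\log\frac1{d_{\Sigma_t}(Y_t(z))+\alpha}\,dz.
\]
By incompressibility and Lemma~\ref{l:voronoi} with $r=1$, we have $E'(t)\le\int_{\T^2}W_{\Sigma_t}\le Ck(t)$. Also, $E(0)\le\int_A\log(1/\operatorname{dist}(z,\partial A))\,dz\le C$. Finally, as $j\to\infty$ and $\alpha\to0$, monotone convergence shows that the limit of $E(1)$ is at least $\frac12\log(1/\eps)$.
\end{proof}

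\section{Proof of Theorem~\ref{t:transport}: existence of solutions}\label{s:exi}

Let $\eta$ be given by Theorem~\ref{t:smirnov} with $S=\Lambda$. The law of $\gamma^-$ is $(\Tr V)^-\HH$, so $\bar\theta(\gamma^-)$ is defined for $\eta$-a.e.\ $\gamma$. By~\eqref{e:repr}, the formula
\[
\int_\Lambda\theta f\,dX:=\int\bar\theta(\gamma^-)\int_{y^-_\gamma}^{y^+_\gamma}f(\gamma(y))\,dy\,d\eta(\gamma)
\]
defines a function $\theta$ with $\|\theta\|_{L^\infty}\le\|\bar\theta\|_{L^\infty}$. The choice $f=V\cdot\nabla\varphi$ gives
\[
\int_\Lambda\theta V\cdot\nabla\varphi=\int\bar\theta(\gamma^-)\,\varphi(\gamma^+)\,d\eta+\int_{\Gamma^-}\varphi\,\bar\theta\,\Tr V\,d\HH .
\]
The first term on the right is the integral of $\varphi$ against a measure concentrated on $\{\Tr V>0\}$. Hence $\theta$ is a solution with datum $\bar\theta$.

For later use, we show that integral curves do not return to the boundary before they end. We denote by $\Theta_\eps(\gamma)$ the total variation of the function $\min\{\delta\circ\gamma/\eps,1\}$.

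\begin{lemma}\label{l:curves}
Let $S\subset\Lambda$ be a Borel set with $\Div(\one_SV)=0$. Let $\eta_1$ and $\eta_0$ be the measures given by Theorem~\ref{t:smirnov} for $S$ and $\Lambda\setminus S$, and let $\eta:=\eta_1+\eta_0$. Then:
\begin{itemize}
\item[i.] $\Tr(\one_SV)$ lies between $0$ and $\Tr V$ a.e.\ on $\partial\Lambda$;
\item[ii.] for $\eta$-a.e.\ $\gamma$ we have $\gamma(y)\in\Lambda$ for all $y\in(y^-_\gamma,y^+_\gamma)$;
\item[iii.] $\Theta_\eps\to2$ in $L^1(\eta)$ as $\eps\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n(\gamma)\ge1$ be the number of components of the open set $\{\delta\circ\gamma>0\}$. Both endpoints of $\gamma$ lie on $\partial\Lambda$, so $\liminf_{\eps\to0}\Theta_\eps(\gamma)\ge2n(\gamma)$. By~\eqref{e:repr}, $\int\Theta_\eps\,d\eta=\eps^{-1}\int_{\Lambda_\eps}|V\cdot\nabla\delta|$. Fatou's lemma and~\eqref{e:normal} now give
\[
2\int n\,d\eta\le\lim_{\eps\to0}\int\Theta_\eps\,d\eta=\int_{\partial\Lambda}|\Tr V|\le\int_{\partial\Lambda}\Big(|\Tr(\one_SV)|+|\Tr(\one_{\Lambda\setminus S}V)|\Big)=2\int1\,d\eta.
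\]
Hence both inequalities are equalities. The second one gives i. The first one gives $n=1$ a.e., which is ii because $\gamma(y)\in\Lambda$ for a.e.\ $y$. Finally, $(2-\Theta_\eps)^+\to0$ in $L^1(\eta)$ by dominated convergence, and $\int(\Theta_\eps-2)\,d\eta\to0$. This gives iii.
\end{proof}

\section{Proof of Theorem~\ref{t:transport}: renormalization and uniqueness}\label{s:uni}

\subsection{A metric adapted to the characteristics}

Given $v\in I$ and $K\ge1$, we set
\[
L(t,x):=\big(t,\,K(x-g'(v)t)\big),\qquad\|\xi\|:=|L\xi|,\qquad D(\xi_0,r):=\{\xi:\ \|\xi-\xi_0\|<r\}.
\]
There is $C_0\ge1$, depending only on $g$ and $I$, such that $|\xi|\le C_0\|\xi\|$ and $\|\xi\|\le C_0K|\xi|$. We set $C_1:=12C_0$ and $C_2:=C_0+C_1$. In this section $d_\Sigma$, $\pi$ and $W_\Sigma$ are computed with the scalar product $L\xi\cdot L\xi'$.

\begin{lemma}\label{l:cost}
Let $u$ be an entropy solution of~\eqref{e:1d} in $B(\xi_0,C_1r)$ with values in $I$, and let $b=(u,g(u))$. Let $\Sigma$ be a finite set whose points in this disc are Lebesgue points of $u$. Then
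\begin{equation}\label{e:cost}
\avg_{D(\xi_0,r)}\big(\one_{\{d_\Sigma<r\}}W_\Sigma\big)\le\frac Cr\Big(\frac1K+K^2\avg_{B(\xi_0,C_1r)}|u-v|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Set $\ell:=3C_0r$, so that $C_1r=4\ell$ and $D(\xi_0,3r)\subset B(\xi_0,\ell)$. Let $\mathcal A$ be the mean value on the right of~\eqref{e:cost}, and let $\lambda$ be the essential supremum of $|u-v|$ on $B(\xi_0,\ell)$.

{\sc Step 1:} we show that $\lambda^3\le C\mathcal A$. By~\eqref{e:oleinik} and~\eqref{e:hess}, $D^2\psi\le C/\ell$ in $B(\xi_0,2\ell)$. Hence $G:=\nabla\psi-(-g(v),v)$ satisfies
\[
G(\xi+h)\cdot h\le G(\xi)\cdot h+C|h|^2/\ell\qquad\text{for a.e. }\xi\in B(\xi_0,\ell)\text{ and a.e. }|h|<\ell.
\]
Divide by $|h|$ and average over the vectors $h$ with $|h|<s\le\ell$ that make an angle less than $\pi/4$ with $-G(\xi)$. Since $|u-v|\le|G|\le C|u-v|$, we get $\lambda\le C(\ell/s)^2\mathcal A+Cs/\ell$. If $\mathcal A\le1$ we choose $s=\ell\mathcal A^{1/3}$. If $\mathcal A>1$ the claim holds because $\lambda\le C$.

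{\sc Step 2:} we pass to the variables $(t,\tilde x)=L\xi$, in which $D(\xi_0,3r)$ is a Euclidean disc. There $u$ solves~\eqref{e:1d} with flux $\tilde g(w):=K(g(w)-g'(v)w)$, and $Lb=(u,\tilde g(u))$. On this disc $\partial_{\tilde x}u\le C/(Kr)$, and $|\tilde g'(w)|\le CK\lambda$ for $|w-v|\le\lambda$.

Set $\kappa:=K^{-1}+K\lambda^2$, and note that $\lambda\le\kappa$. By~\eqref{e:hess}, the new stream function $\tilde\psi$ satisfies
\[
D^2\tilde\psi\le C\kappa/r,\qquad\operatorname{osc}\nabla\tilde\psi\le C(\lambda+K\lambda^2)\le C\kappa.
\]
Thus $\tilde\psi=H_1-H_2$, where $H_1$ is the quadratic function with Hessian $(C\kappa/r)\,\mathrm{Id}$ and $H_2$ is convex. The gradients of $H_1$ and $H_2$ oscillate by at most $C\kappa$ on the disc. By the divergence theorem, their Laplacians have mass at most $C\kappa r$.

Lemma~\ref{l:voronoi} now bounds the left side of~\eqref{e:cost} by $C\kappa/r$. Distinguishing the cases $\lambda\le1/K$ and $\lambda>1/K$, we have $\kappa\le2/K+K^2\lambda^3$. We conclude by Step 1.
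\end{proof}

\subsection{Integral curves do not branch at the boundary}

\begin{proposition}\label{p:key}
Let $S\subset\Lambda$ be a Borel set with $\Div(\one_SV)=0$ in $\Lambda$. Then at a.e.\ point of $\Gamma^-$ the trace $\Tr(\one_SV)$ equals either $0$ or $\Tr V$.
\end{proposition}

\begin{proof}
Let $\eta_1$, $\eta_0$ and $\eta$ be as in Lemma~\ref{l:curves}. We argue by contradiction. By item i of that lemma, the laws of $\gamma^-$ under $\eta_1$ and $\eta_0$ are then not mutually singular.

{\sc Step 1:} we construct a family of branching pairs. Disintegrating $\eta_1$ and $\eta_0$ with respect to the initial point, we find a nonzero measure $\Pi$ on pairs $(\gamma,\gamma')$ with the same initial point $p=(\xi_p,y_p)$. Its marginals are bounded above by $\eta_1$ and $\eta_0$.

By~\eqref{e:repr} and Fubini's theorem, there is a countable dense set of values $y$ with the following property: $\eta_1$-a.e.\ curve defined at $y$ is in $S$ there, and $\eta_0$-a.e.\ curve defined at $y$ is in $\Lambda\setminus S$. So $\Pi$-a.e.\ pair is separated at one of these values, arbitrarily close to $y_p$. We use Lemma~\ref{l:curves}(ii), countable additivity and inner regularity. They allow us to restrict $\Pi$ to a compact set $\mathcal K$ of positive measure such that, for some $y_1$ and every $(\gamma,\gamma')\in\mathcal K$:
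\begin{itemize}
\item $y_p<y_1$, and both curves are defined and lie in $\Lambda$ on $(y_p,y_1]$;
\item $\xi_\gamma(y_1)\in B_1$ and $\xi_{\gamma'}(y_1)\in B_0$, where $B_0$ and $B_1$ are fixed discs with disjoint closures;
\item $\xi_{\gamma'}(y)$ is a Lebesgue point of $\rho(\cdot,y)$ for a.e.\ $y\in(y_p,y_1)$.
\end{itemize}
The law of $p$ under $\Pi$ has the form $f\HH$, with $0\le f\le(\Tr V)^-$. Fix $f_0>0$ such that $\{f\ge f_0\}$ has positive measure.

{\sc Step 2:} we choose the metric. Let $\tau\in(0,1)$ be a small number, depending only on $f_0$, $g$ and $I$, to be fixed at the end. At least one of the following cases occurs.

\emph{Case 1:} $\{f\ge f_0\}\cap\Gamma_1$ has positive measure. We set $K:=1/\tau$ and $M:=1/(8C_2)$. We choose $v\in I$ and a compact set $P\subset\{f\ge f_0\}\cap\Gamma_1$ of positive measure on which $|\rho_\partial-v|\le K^{-3}$.

\emph{Case 2:} $\{f\ge f_0\}\cap\Gamma_2$ has positive measure. We set $K:=1$ and $M:=1/\tau$. We choose any $v\in I$ and any compact set $P\subset\{f\ge f_0\}\cap\Gamma_2$ of positive measure. Since $\Tr V<0$ on $P$, we may assume that $\nabla\delta=e_3$ there. Hence, in a neighborhood of $P$,
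\begin{equation}\label{e:flat}
|\nabla_\xi\delta|\le\frac1{8C_2M},\qquad V\cdot\nabla\delta\ge\frac12 .
\end{equation}

In both cases we replace $\mathcal K$ by the compact set of its pairs that start in $P$, and restrict $\Pi$ to it. Then
\begin{equation}\label{e:mass}
\Pi(\mathcal K)\ge f_0\,\HH(P)>0.
\end{equation}
The set $\mathcal T:=\{\gamma(y):\ (\gamma,\gamma')\in\mathcal K,\ y_p\le y\le y_1\}$ is compact. By compactness of $\mathcal K$, if $\delta(\gamma(y))$ is small then $y-y_p$ is small, uniformly on $\mathcal K$. So the layers
\[
\mathcal T_\eps:=\mathcal T\cap\{\eps\le\delta<2\eps\}
\]
lie in any given neighborhood of $P$ once $\eps$ is small. By the choice of $M$ in Case 1, and by~\eqref{e:flat} in Case 2, there is $\eps_0>0$, a power of $2$, such that
\begin{equation}\label{e:fit}
B(\xi,2C_2M\eps)\times\{y\}\subset\Lambda_{3\eps}\qquad\text{for all }(\xi,y)\in\mathcal T_\eps,\quad\eps<\eps_0 .
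\end{equation}

{\sc Step 3:} we estimate the cost of one layer. Let $(\gamma_i)$ be a dense sequence among the second components of the pairs in $\mathcal K$. For $j\in\mathbb N$ and $y\le y_1$, consider the set of sites
\[
\Sigma^j_y:=\{\xi_{\gamma_i}(y):\ i\le j,\ y^-_{\gamma_i}\le y\}.
\]
Let $d_j(\xi,y)$ and $W_j(\xi,y)$ be the corresponding functions $d_\Sigma$ and $W_\Sigma$ for the field $b(\cdot,y)$, with $d_j=+\infty$ if there are no sites. We claim that
\begin{equation}\label{e:J}
J_\eps:=\sup_j\int_{\mathcal T_\eps}\one_{\{d_j<2M\eps\}}W_j\,dX\qquad\text{satisfies}\qquad\limsup_{\eps\to0}J_\eps\le C\tau\,\HH(P).
\end{equation}
For a planar set $E$ and a function $h\ge0$, Fubini's theorem gives
\[
\int_Eh\le\int_{E+D(0,r)}\ \avg_{D(\xi_0,r)}h\ d\xi_0,\qquad\int_{E+D(0,r)}\ \avg_{B(\xi_0,C_1r)}h\ d\xi_0\le\int_{E+B(0,C_2r)}h .
\]
We apply these inequalities and Lemma~\ref{l:cost} to a.e.\ slice of $\mathcal T_\eps$, with $r=2M\eps$. This is allowed by~\eqref{e:fit}. For any closed neighborhood $\mathcal N$ of $P$ and all small $\eps$ we obtain
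\[
J_\eps\le\frac C{M\eps}\int_{\mathcal N\cap\Lambda_{3\eps}}\Big(\frac1K+K^2|\rho-v|\Big)\,dX .
\]
Let $\eps\to0$, and then let $\mathcal N$ shrink to $P$. In Case 1, inequality~\eqref{e:strong} gives the bound $C(K^{-1}+K^2K^{-3})\HH(P)$. In Case 2 the integrand is bounded, and we get $C\HH(P)/M$. This proves~\eqref{e:J}.

{\sc Step 4:} we show that the two curves of a pair are close when they leave a thin layer. For small $\eps$, let $y_\eps$ be the last $y\le y_1$ with $\delta(\gamma(y))=\eps$, and set
\[
\mathcal K_\eps:=\big\{(\gamma,\gamma')\in\mathcal K:\ \|\xi_\gamma(y_\eps)-\xi_{\gamma'}(y_\eps)\|<M\eps\big\}.
\]
We claim that
\begin{equation}\label{e:close}
\Pi(\mathcal K_\eps)\to\Pi(\mathcal K)\qquad\text{as }\eps\to0.
\end{equation}

In Case 2, for small $\eps$ the arc of $\gamma$ up to $y_\eps$ lies where~\eqref{e:flat} holds. Hence $y_\eps-y_p\le2\eps$, and the two curves are at distance at most $C\eps$. This is less than $M\eps$ if $\tau$ is small.

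In Case 1 we first show that
\begin{equation}\label{e:start}
\frac1s\int_{y_p}^{y_p+s}\Big(|\rho(\gamma(y))-\rho_\partial(p)|+|\rho(\gamma'(y))-\rho_\partial(p)|\Big)\,dy\longrightarrow0\quad\text{in }L^1(\Pi)\text{ as }s\to0.
\end{equation}
Fix a compact neighborhood $\mathcal N$ of $P$ with $\mathcal N\cap\partial\Lambda\subset\Gamma_1$, and a continuous function $w$. For small $s$ the arcs in~\eqref{e:start} lie in $\mathcal N\cap\Lambda_{Cs}$. We write
\[
|\rho(\gamma)-\rho_\partial(p)|\le|\rho-w|(\gamma)+|w(\gamma)-w(p)|+|w-\rho_\partial|(p),
\]
and similarly for $\gamma'$. By~\eqref{e:repr} and~\eqref{e:strong}, the upper limit of the $L^1(\Pi)$ norms in~\eqref{e:start} is at most $C\int_{\mathcal N\cap\partial\Lambda}|w-\rho_\partial|$. This can be made arbitrarily small, which proves~\eqref{e:start}.

It follows that $\gamma(y_p+s)=p+s\,\Phi(\rho_\partial(p))+o(s)$ in $\Pi$-measure. Hence, in $\Pi$-measure,
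\[
\frac{\delta(\gamma(y_p+s))}s\longrightarrow|\Tr V(p)|\ge f_0 .
\]
Take $s=3\eps/f_0$. Outside a set whose measure tends to zero, we have $\delta(\gamma(y_p+s))>2\eps$. If in addition $y_\eps>y_p+s$, then $\delta\circ\gamma$ goes from $0$ to $2\eps$, back to $\eps$, up to $2\eps$ again (before $y_1$), and finally to $0$. In that case $\Theta_{2\eps}(\gamma)\ge3$, and by Lemma~\ref{l:curves}(iii) the measure of such curves tends to zero.

So $y_\eps\le y_p+3\eps/f_0$ outside a set whose measure tends to zero. By~\eqref{e:start}, $\|\xi_\gamma(y_\eps)-\xi_{\gamma'}(y_\eps)\|/\eps\to0$ in $\Pi$-measure, since $K$ is fixed. This proves~\eqref{e:close}.

{\sc Step 5:} we compare the two estimates. Fix $r_1>0$ so small that:
\begin{itemize}
\item $C_2r_1<\eps_0$;
\item $r_1$ is less than the $\|\cdot\|$-distance between $B_0$ and $B_1$;
\item $\eps_1:=r_1/M$ is less than $\delta(\gamma(y_1))$ for all pairs in $\mathcal K$.
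\end{itemize}
For a pair in $\mathcal K$, for $\alpha>0$ and for $y\in(y_p,y_1]$, we define
\[
m(y):=\min_{[y,y_1]}\delta\circ\gamma,\qquad r(y):=\min\{Mm(y),r_1\},\qquad Q(y):=\log^+\frac{r(y)}{d_j(\gamma(y))+\alpha}.
\]
The functions $m$ and $r$ are Lipschitz, positive and nondecreasing. New sites appear only on $\partial\Lambda$, and so, by~\eqref{e:fit} and the choice of $r_1$, at distance greater than $r(y)$ from $\xi_\gamma(y)$. Thus $Q$ is locally Lipschitz. Also $Q(y_1)=0$, because all the sites are then in $B_0$.

The point $\xi_\gamma$ and the sites move with velocity $b$. Hence, for $\Pi$-a.e.\ pair and a.e.\ $y$,
\[
\dot Q\ge\one_{\{d_j+\alpha<r\}}\frac{\dot r}r-\one_{\{d_j<r\}}W_j,
\]
where $d_j$ and $W_j$ are evaluated at $\gamma(y)$. Fix $\sigma<\eps_1$ and integrate from $y_\sigma$ to $y_1$, using $Q(y_\sigma)\ge0=Q(y_1)$. In the first term we change variables to $\eps=m(y)$, whose inverse is $\eps\mapsto y_\eps$ for a.e.\ $\eps$. We get
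\begin{equation}\label{e:log}
\int_\sigma^{\eps_1}\one_{\{d_j(\gamma(y_\eps))+\alpha<M\eps\}}\frac{d\eps}\eps\le\int_{y_\sigma}^{y_1}\one_{\{d_j<r\}}W_j(\gamma(y))\,dy .
\end{equation}

We now integrate~\eqref{e:log} with respect to $\Pi$. On the right we have $\delta\ge\sigma$ and $r\le\min\{M\delta,r_1\}$, and we use~\eqref{e:repr}. By Lemma~\ref{l:cost} with radius $r_1$, the region $\{\delta\ge\eps_0\}$ contributes at most a constant $C_*$, independent of $j$, $\alpha$ and $\sigma$. Each layer $\mathcal T_\eps$ with $\eps<\eps_0$ contributes at most $J_\eps$.

On the left we let $j\to\infty$ and $\alpha\to0$. Since $\gamma'$ is a uniform limit of curves $\gamma_i$, we have $\lim_jd_j(\gamma(y))\le\|\xi_\gamma(y)-\xi_{\gamma'}(y)\|$ for $y\in(y_p,y_1]$. Therefore
\[
\int_\sigma^{\eps_1}\Pi(\mathcal K_\eps)\,\frac{d\eps}\eps\le C_*+\sum_{\sigma/2<2^{-n}<\eps_0}J_{2^{-n}} .
\]
Divide by $\log(1/\sigma)$ and let $\sigma\to0$. By~\eqref{e:close} and~\eqref{e:J} we obtain $\Pi(\mathcal K)\le C\tau\,\HH(P)$, with $C$ depending only on $g$ and $I$. For $\tau<f_0/C$ this contradicts~\eqref{e:mass}.
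\end{proof}

\subsection{Conclusion of the proof}

Let $\theta\in L^\infty(\Lambda)$ satisfy $\Div(\theta V)=0$. We apply Theorem~\ref{t:ambrosio} and approximate $\one_{(k,+\infty)}$ boundedly and pointwise by $C^1$ functions. This shows that $S_k:=\{\theta>k\}$ satisfies $\Div(\one_{S_k}V)=0$ for every $k$. By Proposition~\ref{p:key}, there are sets $E_k\subset\Gamma^-$ such that
\[
\Tr(\one_{S_k}V)=\one_{E_k}\Tr V\quad\text{on }\Gamma^- .
\]
Lemma~\ref{l:curves}(i), applied to $S_k\setminus S_{k'}$, shows that $E_{k'}\subset E_k$ up to a null set when $k<k'$. We set $\theta_\partial(p):=\sup\{k\in\mathbb Q:\ p\in E_k\}$.

Let $\beta$ be continuous, and let $k_0<\dots<k_n$ be rationals such that $(k_0,k_n)$ contains the essential range of $\theta$. The field $\sum_i\beta(k_i)\one_{S_{k_i}\setminus S_{k_{i+1}}}V$ is divergence free. Its trace is $\beta(k_i)\Tr V$ on $E_{k_i}\setminus E_{k_{i+1}}$, and on this set $k_i\le\theta_\partial\le k_{i+1}$. As the partition is refined, these fields converge uniformly to $\beta(\theta)V$, and so their traces converge too. Hence
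\begin{equation}\label{e:renorm}
\Div(\beta(\theta)V)=0,\qquad\Tr(\beta(\theta)V)=\beta(\theta_\partial)\Tr V\quad\text{on }\Gamma^- .
\end{equation}
The same approximation and Lemma~\ref{l:curves}(i) show that, if $\beta\ge0$, then $\Tr(\beta(\theta)V)\ge0$ on $\partial\Lambda\setminus\Gamma^-$.

If $\theta$ is a solution with datum $\bar\theta$, the choice $\beta(k)=k$ gives $\theta_\partial=\bar\theta$. So~\eqref{e:renorm} is the last assertion of Theorem~\ref{t:transport}. By linearity, it is enough to prove uniqueness for $\bar\theta=0$. In that case $\Tr(\theta^2V)\ge0$ on all of $\partial\Lambda$, and~\eqref{e:trace} with $\varphi=T-t$ gives
\[
-\int_\Lambda\rho\,\theta^2=\int_{\partial\Lambda}(T-t)\Tr(\theta^2V)\,d\HH\ge0 .
\]
Thus $\theta=0$. \qed

\section{Applications to the Keyfitz and Kranzer system}\label{s:KK}

We return to the physical variables $(t,z)$ and begin with the initial-boundary value problem. Let $\Omega\subset\R^2$ be a smooth bounded open set. Let $U_0$ and $U_b$ be measurable functions on $\Omega$ and $(0,T)\times\partial\Omega$, with values in $\R^N$ and moduli in $I$.

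By Otto's theorem~\cite{Otto} (see also~\cite[Chapter~2]{MNRR}), the initial-boundary value problem for~\eqref{e:rho} with data $|U_0|$ and $|U_b|$ has a unique bounded entropy solution $\rho$, and it takes values in $I$. For $BV$ data this is the solution used in~\cite{CCS}. The next definition therefore extends the one given there.

\begin{definition}\label{d:res}
A function $U\in L^\infty((0,T)\times\Omega;\R^N)$ is a renormalized entropy solution with data $U_0$ and $U_b$ if
\begin{itemize}
\item[i.] $|U|$ equals the entropy solution $\rho$ above;
\item[ii.] $\theta=U/\rho$ solves~\eqref{e:theta} componentwise, in the sense of Definition~\ref{d:sol}, with datum $U_0/|U_0|$ on $\{0\}\times\Omega$ and $U_b/|U_b|$ on the rest of $\Gamma^-$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:ibvp}
Let $d=2$ and let $F$ be isotropically convex, with $a_0$ and $a_2$ linearly independent. For all measurable data $U_0$ and $U_b$ with moduli in $I$, the initial-boundary value problem for~\eqref{e:KK} has a unique renormalized entropy solution.
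\end{theorem}

\begin{proof}
By Theorem~\ref{t:transport}, each component $\theta_i$ exists and is unique. We only have to check that $|\theta|=1$. By the same theorem, $\theta_i^2$ is the solution with datum $\bar\theta_i^2$. So $|\theta|^2$ is the solution with datum $1$, which is the constant $1$.
\end{proof}

For the Cauchy problem, a renormalized entropy solution is a distributional solution of~\eqref{e:KK} with initial datum $U_0$ whose modulus is Kru\v{z}kov's solution $\rho$ with datum $\rho_0=|U_0|$.

\begin{proof}[Proof of Theorem~\ref{t:cauchy}]
{\sc Step 1:} we show that, if $\theta$ is a bounded scalar distributional solution of~\eqref{e:theta} with initial datum $\theta_0$, then $\theta^2$ is a solution with initial datum $\theta_0^2$.

If $d=2$ and $a_0,a_2$ are independent, this is~\eqref{e:renorm} on the sets $(0,T)\times B(0,R)$. Indeed, on the bottom face $\Tr V=-\rho_0$ and $\Tr(\theta V)=-\rho_0\theta_0$, so $\theta_\partial=\theta_0$ there.

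In general we may assume that $a_0$ and $a_2$ are independent. If they are not, we add a space variable on which $\rho$ and $\theta$ do not depend, and we replace $a_0,a_1,a_2$ by $(a_0,1)$, $(a_1,0)$, $(a_2,0)$. We then complete $(1,a_1)$, $(0,a_2)$, $(0,a_0)$ to a basis of space-time by purely spatial vectors. Neither the equations nor the entropy inequalities contain derivatives in the additional coordinates. By Fubini's theorem, the two-dimensional case applies for a.e.\ value of these coordinates, and we integrate the result over them.

{\sc Step 2:} we prove uniqueness. If $\theta_0=0$, then by Step 1 the nonnegative function $\rho\theta^2$ solves a continuity equation with bounded velocity $F(\rho)$ and zero initial datum. Integration over backward cones gives $\theta=0$. Two renormalized entropy solutions with the same datum have the same modulus, so they coincide.

{\sc Step 3:} we prove existence. Extend $V=(\rho,\rho F(\rho))$ by $(\rho_0,0)$ for $t<0$. The extension is divergence free in $\R^{1+d}$. Let $V_\eps$ be its mollification at scale $\eps$. This field is smooth, bounded and divergence free, its first component is at least $\min I$, and its other components vanish for $t<-\eps$.

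Let $\theta_\eps$ be constant along the integral curves of $V_\eps$ and equal to $U_0/|U_0|$ for $t<-\eps$. Then $\Div(\theta_\eps V_\eps)=0$ componentwise. Since $V_\eps\to V$ in $L^1_{\rm loc}$, any weak$^*$ limit $\theta$ of $\theta_\eps$ solves~\eqref{e:theta} with initial datum $U_0/|U_0|$. By Step 1, $|\theta|^2-1$ is a solution with zero datum, and it vanishes by Step 2. Hence $U=\rho\theta$ is a renormalized entropy solution.

{\sc Step 4:} we prove stability. Let $U_0^n\to U_0$ in $L^1_{\rm loc}$, with moduli in $I$, and let $U^n$ and $U$ be the solutions. By Kru\v{z}kov's theorem, $|U^n|\to\rho=|U|$ in $L^1_{\rm loc}$. If $\tilde U$ is a weak$^*$ limit point of $U^n$, it follows that $\tilde U/\rho$ solves~\eqref{e:theta} with initial datum $U_0/|U_0|$. By Step 2, $\tilde U=U$. So $U^n$ converges to $U$ weakly and the moduli converge strongly. This implies convergence in $L^2_{\rm loc}$, and hence in $L^1_{\rm loc}$.
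\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{A} L. Ambrosio, Transport equation and Cauchy problem for $BV$ vector fields, \textit{Invent. Math.} 158 (2004), 227--260.

\bibitem{ABD} L. Ambrosio, F. Bouchut, C. De Lellis, Well-posedness for a class of hyperbolic systems of conservation laws in several space dimensions, \textit{Comm. Partial Differential Equations} 29 (2004), 1635--1651.

\bibitem{ACM} L. Ambrosio, G. Crippa, S. Maniglia, Traces and fine properties of a $BD$ class of vector fields and applications, \textit{Ann. Fac. Sci. Toulouse Math.} (6) 14 (2005), 527--561.

\bibitem{AD} L. Ambrosio, C. De Lellis, Existence of solutions for a class of hyperbolic systems of conservation laws in several space dimensions, \textit{Int. Math. Res. Not.} 41 (2003), 2205--2220.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \textit{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

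\bibitem{BS} R. Barthwal, L. Sahu, Well-posedness for a class of $n\times n$ hyperbolic systems and shock stability for the viscous approximation, arXiv:2609.13989.

\bibitem{BB} S. Bianchini, P. Bonicatto, A uniqueness result for the decomposition of vector fields in $\R^d$, \textit{Invent. Math.} 220 (2020), 255--393.

\bibitem{BRC} A. Bou-Rabee, W. Cooperman, Superexponential mixing with shears and rotations, arXiv:2612.03858.

\bibitem{Br} A. Bressan, An ill posed Cauchy problem for a hyperbolic system in two space dimensions, \textit{Rend. Sem. Mat. Univ. Padova} 110 (2003), 103--117.

\bibitem{Br2} A. Bressan, A lemma and a conjecture on the cost of rearrangements, \textit{Rend. Sem. Mat. Univ. Padova} 110 (2003), 97--102.

\bibitem{CF} G.-Q. Chen, H. Frid, Divergence-measure fields and hyperbolic conservation laws, \textit{Arch. Ration. Mech. Anal.} 147 (1999), 89--118.

\bibitem{CCS} A. P. Choudhury, G. Crippa, L. V. Spinolo, Initial-boundary value problems for nearly incompressible vector fields, and applications to the Keyfitz and Kranzer system, arXiv:1610.00188.

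\bibitem{Co} W. Cooperman, Exponential mixing by shear flows, \textit{SIAM J. Math. Anal.} 55 (2023), 7513--7528.

\bibitem{CDL1} G. Crippa, C. De Lellis, Oscillatory solutions to transport equations, \textit{Indiana Univ. Math. J.} 55 (2006), 1--13.

\bibitem{CDL2} G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, \textit{J. Reine Angew. Math.} 616 (2008), 15--46.

\bibitem{CDIN} G. Crippa, L. De Rosa, M. Inversi, M. Nesi, Normal traces and applications to continuity equations on bounded domains, preprint, 2024.

\bibitem{CDS} G. Crippa, C. Donadello, L. V. Spinolo, Initial-boundary value problems for continuity equations with $BV$ coefficients, \textit{J. Math. Pures Appl.} (9) 102 (2014), 79--98.

\bibitem{Daf} C. M. Dafermos, \textit{Hyperbolic Conservation Laws in Continuum Physics}, third edition, Springer, 2010.

\bibitem{Dep} N. Depauw, Non unicit\'e des solutions born\'ees pour un champ de vecteurs $BV$ en dehors d'un hyperplan, \textit{C. R. Math. Acad. Sci. Paris} 337 (2003), 249--252.

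\bibitem{Hoff} D. Hoff, The sharp form of Ole\u{\i}nik's entropy condition in several space variables, \textit{Trans. Amer. Math. Soc.} 276 (1983), 707--714.

\bibitem{HS} L. Huysmans, A. R. Said, Mixing estimates for passive scalar transport by $BV$ vector fields, arXiv:2504.03023.

\bibitem{KK} B. L. Keyfitz, H. C. Kranzer, A system of non-strictly hyperbolic conservation laws arising in elasticity theory, \textit{Arch. Ration. Mech. Anal.} 72 (1980), 219--241.

\bibitem{Kr} S. N. Kru\v{z}kov, First order quasilinear equations in several independent variables, \textit{Math. USSR Sb.} 10 (1970), 217--243.

\bibitem{MNRR} J. M\'alek, J. Ne\v{c}as, M. Rokyta, M. R\r{u}\v{z}i\v{c}ka, \textit{Weak and Measure-valued Solutions to Evolutionary PDEs}, Chapman \& Hall, 1996.

\bibitem{Nag} M. Nagumo, Eine hinreichende Bedingung f\"ur die Unit\"at der L\"osung von Differentialgleichungen erster Ordnung, \textit{Japan. J. Math.} 3 (1926), 107--112.

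\bibitem{Otto} F. Otto, Initial-boundary value problem for a scalar conservation law, \textit{C. R. Acad. Sci. Paris S\'er. I Math.} 322 (1996), 729--734.

\bibitem{Pan} E. Yu. Panov, On the theory of generalized entropy solutions of the Cauchy problem for a class of non-strictly hyperbolic systems of conservation laws, \textit{Sb. Math.} 191 (2000), 121--150.

\bibitem{Sm} S. K. Smirnov, Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows, \textit{St. Petersburg Math. J.} 5 (1994), 841--867.

\bibitem{Vas} A. Vasseur, Strong traces for solutions of multidimensional scalar conservation laws, \textit{Arch. Ration. Mech. Anal.} 160 (2001), 181--193.

\end{thebibliography}
\end{document}
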